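\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\DeclareMathOperator{\lc}{lc}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A product of sparse polynomials plus one]{Root multiplicity of a product of sparse polynomials plus one}
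\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_m\in\C[x]$ be polynomials of degree at most $D$ with $T$ monomials in total. We prove that every nonzero root of $f_1\cdots f_m+1$ has multiplicity at most $30\,T\log D$, whatever the coefficients. This is optimal up to the logarithm, while the bound obtained by expanding the product is exponential in $m$. For two polynomials $f,g$ with $t$ monomials each, Koiran and Skomra asked whether the nonzero roots of $fg+1$ have multiplicity $o(t^2)$. We obtain $O(t\log D)$, and hence a positive answer for all degrees $D=2^{o(t)}$. The proof combines complex and $p$-adic estimates through the product formula. The result fails in characteristic $p$, even when $p$ exceeds the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\dots,f_m\in\C[x]$ be nonzero polynomials, let $t_j$ be the number of monomials of $f_j$, and put $T\coloneqq t_1+\dots+t_m$. It is easy to bound the multiplicity of a nonzero root of the product $f_1\cdots f_m$, because the factors can be treated one at a time. This is no longer possible once a single monomial is added. We study the resulting polynomials
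\begin{equation}\label{eq:main}
h(x)=f_1(x)\cdots f_m(x)+\gamma x^{c}\,,
\end{equation}
where $\gamma\in\C\setminus\{0\}$ and $c\ge0$ is an integer. All logarithms in this paper are natural.

\begin{theorem}\label{th:main}
Let $D\ge2$ be an integer, and suppose that $f_1,\dots,f_m$ have degree at most $D$. If the polynomial $h$ in~\eqref{eq:main} is not identically zero, then each of its nonzero roots has multiplicity at most $30\,T\log D$.
\end{theorem}

Thus the multiplicity is at most linear in the number of bits used to list the exponents, with no assumption on the coefficients. The dependence on $T$ cannot be improved.

\begin{example}\label{ex:tight}
Let $\omega_1,\dots,\omega_m$ be the $m$th roots of unity, let $t\ge2$, and put $f_j(x)\coloneqq(x-1)^{t-1}-\omega_j$. Then $T\le mt$ and $f_1\cdots f_m+1=(x-1)^{m(t-1)}$.
\end{example}

The classical tool for such problems is the lemma of Haj\'os~\cite{Haj53}: a nonzero root of a complex polynomial with $t$ monomials has multiplicity less than $t$. Applied to the expansion of~\eqref{eq:main}, it gives the bound $t_1t_2\cdots t_m$. To our knowledge, nothing essentially better was known, even for two factors whose degrees are bounded by a fixed large power of $T$. Koiran and Skomra~\cite[Question~2]{KS20} singled out the case $m=2$. They asked for the largest multiplicity of a nonzero root of $fg+1$ when $f$ and $g$ have $t$ monomials, and in particular whether the bound $t^2$ can be replaced by $o(t^2)$. Theorem~\ref{th:main} and Example~\ref{ex:tight} determine this multiplicity up to a factor $O(\log D)$.

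\begin{corollary}\label{co:fg}
Let $D\ge t\ge2$. Over all $f,g\in\C[x]$ of degree at most $D$, with at most $t$ monomials each and with $fg+1\ne0$, the largest multiplicity of a nonzero root of $fg+1$ lies between $2t-2$ and $60\,t\log D$. In particular, it is $O(t\log t)$ if $D=t^{O(1)}$, and it is $o(t^2)$ if $D=2^{o(t)}$.
\end{corollary}

The question in~\cite{KS20} places no restriction on the degree, so Corollary~\ref{co:fg} does not settle it completely. For polynomials whose degree is exponential in $t$ or larger we do not improve on $t^2$. We do not know whether the factor $\log D$ is necessary.

The Haj\'os lemma is proved by repeated differentiation, and it remains valid in any characteristic larger than the degree. The next example shows that no argument with this feature can prove Theorem~\ref{th:main}.

\begin{example}\label{ex:charp}
Let $p$ be a prime, write $p-1=t_1t_2\cdots t_m$, and put $f_j(x)\coloneqq\sum_{i=0}^{t_j-1}x^{it_1\cdots t_{j-1}}$. In characteristic $p$ we have
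\[
(xf_1)f_2\cdots f_m+1=1+x+\dots+x^{p-1}=(x-1)^{t_1t_2\cdots t_m}\,.
\]
All degrees are smaller than $p$, and the Haj\'os bound is attained. For instance, modulo $257$ two factors with $16$ monomials give a root of multiplicity $256$. By the Bombieri--Vinogradov theorem~\cite[Chapter~28]{Dav00}, there are infinitely many primes $p=t_1t_2+1$ with $t_1,t_2\le\sqrt p\,(\log p)^{O(1)}$. Hence, in positive characteristic, $fg+1$ can have a root of multiplicity $t^{2-o(1)}$ while its degree is at most $t^2$ and less than $p$.
\end{example}

Corollary~\ref{co:fg} is also a statement about two sparse curves. As noted in~\cite{KS20}, the multiplicity of a root $a$ of $fg+1$ is the intersection multiplicity of $y=f(x)$ and $g(x)y+1=0$ at $(a,f(a))$. For general sparse systems, Gabrielov~\cite{Gab95} proved a bound that is exponential in the square of the number of monomials. Bihan, Dickenstein, and Forsg{\aa}rd~\cite{BDF25} obtained much smaller bounds under a nondegeneracy hypothesis. Polynomial bounds are known for the intersection of a sparse curve with a curve of low degree~\cite{KS20} or with a trinomial curve~\cite{Mou26}. These last two results rely on Wronskians and are quadratic in the number of monomials. We do not address the question of a polynomial bound for two arbitrary sparse curves~\cite[Question~1]{KS20}.

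A different line of work bounds the multiplicity of the root $1$ in terms of the degree and the size of the coefficients; see Bombieri and Vaaler~\cite{BV87} and Borwein, Erd\'elyi, and K\'os~\cite{BEK99}. Our proof has in common with~\cite{BEK99} the principle that a root of high multiplicity forces the extreme coefficients to be small. In our setting no bound on the coefficients is given, and the required arithmetic information has to be extracted from the multiple root itself.

\subsection{Sums of products of sparse polynomials}

Consider a nonzero polynomial $\sum_{i=1}^k\prod_{j=1}^m f_{ij}$, where each $f_{ij}$ has at most $t$ monomials. The \emph{$\tau$-conjecture for multiplicities} predicts that its nonzero roots have multiplicity $(kmt)^{O(1)}$. It originates in the work of Hrube\v{s}~\cite{Hru13}, is stated in this form in~\cite{KS20}, and would give superpolynomial lower bounds for arithmetic circuits~\cite[Section~2.2]{Tav14}. Hrube\v{s} showed that it follows from the real $\tau$-conjecture of Koiran~\cite{Koi11}. However, a recent preprint of Frijio~\cite{Fri26} gives counterexamples to the real $\tau$-conjecture and to the $\tau$-conjecture for Newton polygons of~\cite{KPTT15}. As far as we know, the conjecture for multiplicities is still open.

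The expressions $fg+1$ and $f_1\cdots f_m+1$ are basic test cases in this area. They are the subject of the two open problems that conclude~\cite{KPTT15}. The bounds on real roots in~\cite{GKPS11,KPT15} allow the sparse factors to be raised to high powers, but they are exponential in the number of distinct factors. Theorem~\ref{th:main} allows any number of distinct factors, and it proves the conjectured bound on multiplicities for $f_1\cdots f_m+1$ whenever $\log D=(mt)^{O(1)}$. It also covers $B(f,g)+1$ for a binary form $B$ of degree $k$, with the bound $60\,kt\log D$, since $B$ splits into linear factors. The theorem does not by itself yield a new circuit lower bound.

\subsection{Outline of the proof}

After rescaling, the root is $1$ and the product $P=f_1\cdots f_m$ agrees with a power of $x$ to order $M$ at that point. These are polynomial conditions with rational coefficients. We may therefore assume that the $f_j$ are defined over a number field, and every embedding of this field into $\C$ or $\Qp$ produces another solution. We estimate a single nonzero number $\Theta$, the product of the two extreme coefficients of $P$, under all these embeddings.

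We never expand $P$. Instead we study its roots, which are the roots of the sparse factors. Over $\C$, the high order of contact makes many power sums of the roots vanish. The root nearest to $1$ must then be accompanied by many others at a comparable distance. Sparse polynomials have few roots very close to $1$, so $P$ has no root at all in a disc of radius about $M/\deg P$. The arguments of the roots are evenly distributed, and we deduce from the empty disc that $|\Theta|\le e^{-M/3}D^{O(T)}$ (Section~\ref{sec:complex}).

Over $\Qp$ a similar argument keeps the roots away from $1$. This bounds the Taylor coefficients of the $f_j$ at $1$, and shows that $\Theta$ has a denominator of size $D^{O(T)}$ (Section~\ref{sec:padic}). The product formula then gives $M=O(T\log D)$ (Section~\ref{sec:proof}). Section~\ref{sec:flat} sets up the normalization.

\section{Flat tuples and the product formula}\label{sec:flat}

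The \emph{support} of a polynomial is the set of exponents of its monomials. We write $\lc(g)$ for the leading coefficient of $g$. Roots and zeros are always counted with multiplicity.

\begin{definition}\label{de:flat}
Let $K$ be a field of characteristic zero and let $M\ge1$. A nonempty tuple $(g_1,\dots,g_m)$ of nonconstant polynomials in $K[x]$ is \emph{$M$-flat} if $g_j(0)\ne0$ and $g_j(1)=1$ for all $j$, and if there is $b\in\Z$ such that the product $P\coloneqq g_1\cdots g_m$ satisfies
\begin{equation}\label{eq:flat}
P(1+w)\equiv(1+w)^b \pmod{w^M}
\end{equation}
in $K[[w]]$.
\end{definition}

We use the following notation for every flat tuple. The support of $g_j$ is $A_j$, its degree is $d_j$, and $n_j\coloneqq|A_j|-1\ge1$. The letter $D$ denotes an integer such that $D\ge\max(2,d_1,\dots,d_m)$. Finally,
\[
N\coloneqq\sum_{j=1}^m n_j\,,\qquad \Delta\coloneqq\deg P\,,\qquad \Theta\coloneqq P(0)\lc(P)=\prod_{j=1}^m g_j(0)\lc(g_j)\,.
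\]
Note that $\Theta\ne0$. We have
\begin{equation}\label{eq:trivial}
\Delta\le ND\qquad\text{and}\qquad M\le\Delta+1\,.
\end{equation}
The first inequality holds because $m\le N$. The second is the Haj\'os lemma for $x^{|b|}(P(x)-x^b)$. This polynomial has at most $\Delta+2$ monomials, and it is nonzero because $P$ is not a monomial.

\begin{lemma}\label{le:algebraic}
If there is an $M$-flat tuple over $\C$, then there is an $M$-flat tuple with the same supports over a number field.
\end{lemma}
\begin{proof}
Fix $b$ and the supports. Regard the coefficients $c_{j,a}$ of $g_j$, for $a\in A_j$, as unknowns. The conditions $g_j(1)=1$ and~\eqref{eq:flat} are polynomial equations over $\Q$ in these unknowns. Add an unknown $y$ and the equation $y\prod_{j,a}c_{j,a}=1$. The system has a complex solution, so its equations generate a proper ideal. By the Nullstellensatz, it has a solution in algebraic numbers.
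\end{proof}

For a prime $p$, let $\Qp$ be an algebraic closure of $\Q_p$, with the absolute value normalized by $|p|_p=1/p$. A number field $K$ has exactly $[K:\Q]$ embeddings into $\C$, and the same number into each $\Qp$. Every embedding maps an $M$-flat tuple to an $M$-flat tuple with the same supports. We use the product formula in the following form.

\begin{lemma}[Product formula]\label{le:product}
If $K$ is a number field and $\xi\in K\setminus\{0\}$, then
\[
\sum_{\sigma\colon K\to\C}\log|\sigma(\xi)|+\sum_{p}\ \sum_{\sigma\colon K\to\Qp}\log|\sigma(\xi)|_p=0\,.
\]
\end{lemma}
\begin{proof}
If $q\in\Q\setminus\{0\}$ is the norm of $\xi$, then the left-hand side equals $\log|q|+\sum_p\log|q|_p$. This vanishes by unique factorization.
\end{proof}

\section{Complex roots of a flat product}\label{sec:complex}

Throughout this section, $(g_1,\dots,g_m)$ is an $M$-flat tuple over $\C$. We substitute $x=e^u$. The letter $\rho$ ranges over the zeros of the entire function $P(e^u)$, that is, over all logarithms of all roots of $P$. None of them is $0$, since $P(1)=1$. For $s>0$, let $\nu(s)$ be the number of zeros with $|\Im\rho|\le s$.

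The first lemma is one half of the classical fact that the roots of a sparse polynomial are evenly distributed among sectors. This fact appears in the work of Hayman~\cite{Hay72} and is also used in~\cite{Hru13}. We recall the proof.

\begin{lemma}\label{le:strip}
For every $s>0$ we have $\nu(s)\le N+\Delta s/\pi$.
\end{lemma}
\begin{proof}
It suffices to show that, if $g$ has degree $d$, has $n+1$ monomials, and satisfies $g(0)\ne0$, then $g(e^u)$ has at most $n+ds/\pi$ zeros with $|\Im u|\le s$. By approximating $s$ from above, we may assume that no zero lies on the lines $\Im u=\pm s$.

Along any segment of the line $\Im u=s$, a continuous argument of $g(e^u)$ changes by at most $n\pi$ in absolute value. Otherwise, for all $\varphi$ in some open interval, this argument would take $n+1$ distinct values congruent to $\varphi$ modulo $\pi$. Choose such a $\varphi$ with $\Im(e^{-i\varphi}g(0))\ne0$. Then $\Im(e^{-i\varphi}g(ye^{is}))$ is a nonzero real polynomial in $y$ with at most $n+1$ monomials and at least $n+1$ positive roots, contrary to Descartes' rule of signs. The same reasoning applies to the line $\Im u=-s$.

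Now apply the argument principle to the rectangle $|\Re u|\le X$, $|\Im u|\le s$, and let $X\to+\infty$. The change of argument tends to $0$ on the left side and to $2ds$ on the right side. Hence the number of zeros is at most $(2n\pi+2ds)/(2\pi)$.
\end{proof}

We next show that flatness pushes the zeros away from the origin. The use of the Fej\'er kernel is a standard device in the theory of power sums; see~\cite[Chapter~5]{Mon94}.

\begin{lemma}\label{le:disc}
Let $r\coloneqq\min_\rho|\rho|$. Then $M\le 2N+(1+2/\pi)\Delta r$.
\end{lemma}
\begin{proof}
For $\alpha\ne0$, the partial fraction expansion of $1/\sinh^2$ gives
\[
\frac{d^2}{du^2}\log(e^u-\alpha)=-\frac{\alpha e^u}{(e^u-\alpha)^2}=-\sum_{v\colon e^v=\alpha}\frac1{(u-v)^2}\,.
\]
Thus the second derivative of $\log P(e^u)$ is $-\sum_\rho(u-\rho)^{-2}$. On the other hand, \eqref{eq:flat} shows that $\log P(e^u)=bu+O(u^M)$ near $0$. Comparing Taylor coefficients, we find
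\begin{equation}\label{eq:powersums}
\sum_\rho\rho^{-k}=0\qquad\text{for }2\le k\le M-1\,.
\end{equation}
These series converge absolutely, since the zeros form finitely many arithmetic progressions.

Choose a zero $\rho_0$ of modulus $r$ and put $z_\rho\coloneqq(\rho_0/\rho)^2$, so that $|z_\rho|\le1$. Let $L\coloneqq\lceil M/2\rceil$ and
\[
\Phi(z)\coloneqq\sum_{l=1}^{L-1}\Bigl(1-\frac lL\Bigr)z^l\,.
\]
Since $2(L-1)\le M-1$, equation~\eqref{eq:powersums} gives $\sum_\rho\Phi(z_\rho)=0$. The harmonic function $\Re(1+2\Phi(z))$ equals $1$ at the origin, and on the unit circle it equals $|1+z+\dots+z^{L-1}|^2/L\ge0$. By Harnack's inequality, it is at least $(1-|z|)/(1+|z|)$ on the closed unit disc. Equivalently,
\[
\Re\Phi(z)+\frac{|z|}{1+|z|}\ge0\qquad\text{for }|z|\le1\,.
\]
At $z=z_{\rho_0}=1$ the left-hand side equals $L/2$. Summing over all the zeros, we obtain
\[
\frac L2\le\sum_\rho\frac{|z_\rho|}{1+|z_\rho|}=\sum_\rho\frac{r^2}{r^2+|\rho|^2}=\int_r^\infty\#\{\rho\colon|\rho|\le s\}\,\frac{2r^2s}{(r^2+s^2)^2}\,ds\,.
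\]
By Lemma~\ref{le:strip}, the last integral is at most
\[
\int_r^\infty\Bigl(N+\frac{\Delta s}\pi\Bigr)\frac{2r^2s}{(r^2+s^2)^2}\,ds=\frac N2+\frac{\Delta r}{\pi}\Bigl(\frac\pi4+\frac12\Bigr)\,.
\]
The claim follows from $M\le2L$.
\end{proof}

Together, the two lemmas force $\Theta$ to be exponentially small.

\begin{proposition}\label{pr:complex}
If $M\ge7N$, then
\[
\log|\Theta|\le-\frac{M-2N}{3}+2N\log D\,.
\]
\end{proposition}
\begin{proof}
Put $\kappa\coloneqq3(M-2N)/(5\Delta)$. Since $1+2/\pi<5/3$, Lemma~\ref{le:disc} gives $\kappa\le r$. Moreover, \eqref{eq:trivial} and the assumption $M\ge7N$ give
\begin{equation}\label{eq:kappa}
3/D\le\kappa\le1\,.
\end{equation}
Write each root of $P$ as $\alpha=e^{\tau_\alpha+i\theta_\alpha}$, with $\tau_\alpha$ real and $-\pi<\theta_\alpha\le\pi$. From $P(1)=1$ we get $|\lc(P)|=\prod_\alpha|1-\alpha|^{-1}$. We also have $|P(0)|=|\lc(P)|\prod_\alpha|\alpha|$, and therefore
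\begin{equation}\label{eq:theta}
\frac1{|\Theta|}=\prod_\alpha\frac{|1-\alpha|^2}{|\alpha|}=\prod_\alpha(2\cosh\tau_\alpha-2\cos\theta_\alpha)\,.
\end{equation}
We claim that every factor satisfies
\begin{equation}\label{eq:factor}
2\cosh\tau_\alpha-2\cos\theta_\alpha\ge2-2\cos\bigl(\max(|\theta_\alpha|,\kappa)\bigr)\,.
\end{equation}
This is clear if $|\theta_\alpha|\ge\kappa$. If $|\theta_\alpha|<\kappa$, then we use $\tau_\alpha^2+\theta_\alpha^2\ge r^2\ge\kappa^2$ and the fact that $s^2+2\cos s$ is increasing for $s\ge0$. They give
\[
2\cosh\tau_\alpha-2\ge\tau_\alpha^2\ge\kappa^2-\theta_\alpha^2\ge2\cos\theta_\alpha-2\cos\kappa\,,
\]
which is~\eqref{eq:factor}.

Let $\psi(s)\coloneqq\log(2-2\cos s)$ for $0<s\le\pi$, so that $\psi'(s)=\cot(s/2)\ge0$. For $s<\pi$, the number of roots with $|\theta_\alpha|\le s$ is $\nu(s)$. Hence \eqref{eq:theta}, \eqref{eq:factor}, and Lemma~\ref{le:strip} yield
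\begin{align*}
-\log|\Theta|\ge\sum_\alpha\psi\bigl(\max(|\theta_\alpha|,\kappa)\bigr)
&=\Delta\psi(\pi)-\int_\kappa^\pi\nu(s)\psi'(s)\,ds\\
&\ge\Delta\psi(\pi)-\int_\kappa^\pi\Bigl(N+\frac{\Delta s}\pi\Bigr)\psi'(s)\,ds\,.
\end{align*}
Since $\int_0^\pi\psi(s)\,ds=0$, integration by parts gives $\int_0^\pi s\psi'(s)\,ds=\pi\psi(\pi)$. The preceding inequality thus becomes
\[
-\log|\Theta|\ge\frac\Delta\pi\int_0^\kappa s\cot(s/2)\,ds+2N\log\sin(\kappa/2)\,.
\]
For $0<s\le1$ we have $s\cot(s/2)\ge2\cos(s/2)\ge7/4$. By~\eqref{eq:kappa} we also have $\sin(\kappa/2)\ge\kappa/3\ge1/D$. Consequently,
\[
-\log|\Theta|\ge\frac{21}{20\pi}(M-2N)-2N\log D\,,
\]
and it remains to note that $20\pi<63$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic roots of a flat product}\label{sec:padic}

In this section, $p$ is a prime and $(g_1,\dots,g_m)$ is an $M$-flat tuple over $\Qp$. We measure how close the roots of $P$ come to $1$ by
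\[
\lambda\coloneqq\max\Bigl(1,\ \max_{P(\alpha)=0}|1-\alpha|_p^{-1}\Bigr)\,.
\]
Since $g_j(1)=1$, we have
\begin{equation}\label{eq:taylor}
\sum_{k\ge0}\frac{g_j^{(k)}(1)}{k!}w^k=g_j(1+w)=\prod_{g_j(\alpha)=0}\Bigl(1+\frac{w}{1-\alpha}\Bigr)\,.
\end{equation}

The first lemma uses the fact that the first few derivatives of a sparse polynomial control all the others. Lenstra~\cite{Len99} used this idea to bound the number of $p$-adic roots of a sparse polynomial near $1$.

\begin{lemma}\label{le:moments}
Write $g_j(x)=\sum_{a\in A_j}c_{j,a}x^a$. For every $Q\in\Z[X]$ we have
\[
\Bigl|\sum_{a\in A_j}c_{j,a}Q(a)\Bigr|_p\le\lambda^{n_j}\,.
\]
\end{lemma}
\begin{proof}
The sum is unchanged if we reduce $Q$ modulo the monic polynomial $\prod_{a\in A_j}(X-a)$, so we may assume that $\deg Q\le n_j$. Then $Q$ is an integer combination of the polynomials $Q_k(X)\coloneqq X(X-1)\cdots(X-k+1)$ with $0\le k\le n_j$. For $Q=Q_k$ the sum equals $g_j^{(k)}(1)$, and~\eqref{eq:taylor} shows that $|g_j^{(k)}(1)|_p\le\lambda^k\le\lambda^{n_j}$. We conclude by the ultrametric inequality.
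\end{proof}

The second lemma is the $p$-adic counterpart of Lemma~\ref{le:disc}.

\begin{lemma}\label{le:lambda}
Suppose that $M\ge7N$. Then
\[
\log\lambda\le\frac76\cdot\frac{\log p}{p-1}\,.
\]
Moreover, $\lambda=1$ if $p>D$.
\end{lemma}
\begin{proof}
Assume that $\lambda>1$. Let $z_j$ be the number of roots $\alpha$ of $g_j$ such that $|1-\alpha|_p^{-1}=\lambda$, and let $Z\coloneqq z_1+\dots+z_m\ge1$. The coefficient of $w^Z$ in $P(1+w)$ is the $Z$th elementary symmetric function of the numbers $1/(1-\alpha)$. Exactly one of its terms has absolute value $\lambda^Z$, and all the others are smaller. This coefficient therefore has absolute value $\lambda^Z>1$. By~\eqref{eq:flat}, the coefficient of $w^k$ is the integer $\binom bk$ whenever $k<M$. It follows that $Z\ge M$.

The same observation, applied to~\eqref{eq:taylor}, gives $|g_j^{(z_j)}(1)|_p=|z_j!|_p\,\lambda^{z_j}$. By Lemma~\ref{le:moments} with $Q=Q_{z_j}$, this number is at most $\lambda^{n_j}$. Multiplying over $j$, we get
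\begin{equation}\label{eq:lambda}
\lambda^{Z-N}\le\prod_{j=1}^m|z_j!|_p^{-1}\,.
\end{equation}
Suppose that $p>D$. Then $z_j\le d_j<p$ for all $j$, so the right-hand side of~\eqref{eq:lambda} is $1$. This is impossible, since $\lambda>1$ and $Z>N$. For any $p$, Legendre's formula shows that the right-hand side is at most $p^{Z/(p-1)}$. Since $Z\ge7N$, we have $Z/(Z-N)\le7/6$, and the claim follows.
\end{proof}

To bound $\Theta$, we introduce the positive integer
\begin{equation}\label{eq:R}
R\coloneqq\prod_{j=1}^m\Bigl(\prod_{a\in A_j\setminus\{0\}}a\Bigr)\Bigl(\prod_{a\in A_j\setminus\{d_j\}}(d_j-a)\Bigr)\,.
\end{equation}
It depends only on the supports, and $R\le D^{2N}$.

\begin{proposition}\label{pr:padic}
If $M\ge7N$, then
\[
\log|\Theta|_p\le-\log|R|_p+
\begin{cases}
\dfrac{7N}{3}\cdot\dfrac{\log p}{p-1}&\text{if }p\le D\,,\\[2ex]
0&\text{if }p>D\,.
\end{cases}
\]
\end{proposition}
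\begin{proof}
For $a\in A_j$, Lemma~\ref{le:moments} with $Q(X)=\prod_{a'\in A_j\setminus\{a\}}(X-a')$ gives
\[
\Bigl|c_{j,a}\prod_{a'\in A_j\setminus\{a\}}(a-a')\Bigr|_p\le\lambda^{n_j}\,.
\]
We multiply these inequalities over $a\in\{0,d_j\}$ and over all $j$. The result is $|R\Theta|_p\le\lambda^{2N}$, and Lemma~\ref{le:lambda} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

To add up the contributions of the primes, we need a weak form of Mertens' estimate.

\begin{lemma}\label{le:mertens}
For every integer $D\ge2$ we have $\sum_{p\le D}\frac{\log p}{p-1}\le2\log D$.
\end{lemma}
\begin{proof}
For a prime $p\le D$, let $q_p\coloneqq\lfloor D/p\rfloor\ge1$. Then $D-1\le q_pp+p-2\le2q_p(p-1)$. Since $p^{q_p}$ divides $D!$, we obtain
\[
\frac{D-1}{2}\sum_{p\le D}\frac{\log p}{p-1}\le\sum_{p\le D}q_p\log p\le\log D!\le(D-1)\log D\,.\qedhere
\]
\end{proof}

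\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\beta\ne0$ be a root of $h$ of multiplicity $M$. If all the $f_j$ are monomials, then $h$ has at most two monomials and $M=1$. We may therefore assume that some $f_j$ is not a monomial.

We have $\prod_jf_j(\beta)=-\gamma\beta^c\ne0$. Let $v_j$ be the smallest exponent occurring in $f_j$, and define
\[
g_j(x)\coloneqq\frac{f_j(\beta x)}{f_j(\beta)\,x^{v_j}}\,,\qquad v\coloneqq\sum_{j=1}^m v_j\,,\qquad b\coloneqq c-v\,.
\]
Each $g_j$ is a polynomial of degree at most $D$ with $t_j$ monomials, and it satisfies $g_j(0)\ne0$ and $g_j(1)=1$. Furthermore,
\[
h(\beta x)=-\gamma\beta^c\,x^{v}\bigl(g_1(x)\cdots g_m(x)-x^b\bigr)\,.
\]
After deleting the factors equal to $1$, we are left with an $M$-flat tuple over $\C$ for which $N\le T$. If $M<7N$, then we are done, because $7<30\log2$. Suppose from now on that $M\ge7N$.

By Lemma~\ref{le:algebraic}, there is an $M$-flat tuple with the same supports over a number field $K$. Let $\Theta\in K\setminus\{0\}$ be the number attached to this tuple. For every embedding $\sigma$ of $K$ into $\C$ or into some $\Qp$, the image of the tuple is $M$-flat. It has the same values of $N$ and $R$, and the number attached to it is $\sigma(\Theta)$. We can thus insert Propositions~\ref{pr:complex} and~\ref{pr:padic} into the product formula for $\Theta$ (Lemma~\ref{le:product}). After division by $[K:\Q]$, this gives
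\[
0\le-\frac{M-2N}{3}+2N\log D-\sum_p\log|R|_p+\frac{7N}3\sum_{p\le D}\frac{\log p}{p-1}\,.
\]
Here $-\sum_p\log|R|_p=\log R\le2N\log D$. Using Lemma~\ref{le:mertens}, we arrive at
\[
\frac{M-2N}{3}\le\Bigl(2+2+\frac{14}{3}\Bigr)N\log D\,,
\]
that is, $M\le2N+26N\log D$. Since $2<3\log2\le3\log D$ and $N\le T$, we conclude that $M\le30\,T\log D$.
\end{proof}

\begin{remark}
The main obstacle to removing the degree from this proof is the integer $R$ in~\eqref{eq:R}. When two exponents of $g_j$ are congruent modulo a large prime, the two corresponding coefficients may have that prime in their denominators although all the Taylor coefficients of $g_j$ at $1$ are integral at that prime. The exponential gain in Proposition~\ref{pr:complex} has to pay for these denominators, whose size grows with the exponents.
\end{remark}

\end{document}
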